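# A short proof of the Ingalls–Khalid congruence for Azumaya algebras on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingalls and Khalid proved that two Azumaya algebras of degree $r$ on a smooth projective surface, with the same underlying $\mu_r$-gerbe, have second Chern classes that agree modulo $2r$. We give a short self-contained proof. A dimension count produces a rational section of norm one of the Morita bimodule, and the congruence follows by comparing two cokernels. The proof works in every characteristic, including those dividing $r$. We also prove the resulting properness statement for K3 surfaces.

## 1. Introduction

Let $X$ be a smooth connected projective surface over an algebraically closed field $k$. Write $K$ for its function field and $\mathcal O(1)$ for an ample line bundle. We regard $c_2$ as an integer.

An Azumaya algebra $A$ of degree $r$ on $X$ has a class in $H^1(X,\mathrm{PGL}_r)$. The image $w(A)\in H^2(X,\mu_r)$ of this class is the *underlying gerbe* of $A$. We use flat cohomology, which agrees with étale cohomology when $r$ is invertible in $k$.

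**Theorem.** *Let $A$ and $A'$ be Azumaya algebras of degree $r$ on $X$ with $w(A)=w(A')$. Then $2r$ divides $c_2(A)-c_2(A')$.*

**Corollary.** *Let $A$ have degree $r$ and gerbe $w$. Suppose that $c_2(A')\ge b$ for every Azumaya algebra $A'$ of degree $r$ with gerbe $w$, and that $c_2(A)<b+2r$.*

1. *The number $c_2(A)$ is minimal among these algebras.*
2. *If $X$ is a K3 surface and $r$ is invertible in $k$, then the moduli stack of Azumaya algebras of degree $r$ with gerbe $w$ and second Chern class $c_2(A)$ is a projective scheme. In particular it is a proper algebraic space.*

These are the theorem and the consequence announced in the abstract of Ingalls and Khalid [IK]; see Proposition 6.6 and Corollary 6.7 there. They supply the compactness needed for the K3 example in [IK, §4]. That example and the derived equivalence of [IK, §5] are not reproved here.

The hypothesis on the gerbe appears in [IK, Proposition 6.6], and we keep it in the Corollary. It implies Morita equivalence, but Morita equivalence alone is not enough. For example, if $L$ is a line bundle with $L^2=2$, then $M_2(\mathcal O)$ has $c_2=0$, while $\mathcal End(\mathcal O\oplus L)$ has $c_2=-2$.

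### Previous proofs

The proof in [IK] rests on three results about elementary transformations from the unpublished manuscript of Artin and de Jong [AdJ]:

- any two Azumaya algebras with the same generic fibre differ by one elementary transformation along a smooth curve, with control of the curve and of the subbundle used (8.2.11);
- a formula for the resulting change of gerbe (8.2.10);
- a formula for the resulting change of $c_2$ (8.3.1, corrected in [IK]).

It ends with a degree computation in the étale cohomology of the curve. It is the only earlier proof I know that covers arbitrary surfaces in positive characteristic.

Over $\mathbb C$ there are topological proofs, which also identify the residue of $c_2$. The congruence follows from Woodward's classification of $\mathrm{PU}_r$-bundles on 4-complexes [W]. Yoshioka [Y, Lemma 3.1] proved $c_2(A)\equiv-(r-1)w(A)^2 \pmod{2r}$ for complex K3 surfaces, using the integral cohomology of the Brauer–Severi variety. Jiang and Kool [JK, §2.2] note that this holds whenever $H_1(X,\mathbb Z)$ is torsion free. For K3 surfaces in positive characteristic, related integrality statements are treated with $\ell$-adic and crystalline B-fields in [LMS, BL].

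### What is new

The contribution is the proof in §2, which treats all surfaces, degrees and characteristics at once. In particular it removes the restrictions on the characteristic in [IK].

The proof uses no elementary transformations, Bertini theorem, cycle class map or topology. Its inputs are Riemann–Roch, Serre's theorem on global generation, and Wedderburn's theorem. Its two lemmas are classical in nature: the first is the Tsen–Lang dimension count [L], and the second is a form of dévissage. Both are proved in full.

## 2. Proof of the Theorem

All $A$-modules are coherent right modules, and $\chi$ is the Euler characteristic of the underlying sheaf.

**Lemma 1.** *Every $f\in K^\times$ is the reduced norm of an element of $A_K$.*

*Proof.* Write $A_K=M_n(\Delta)$, where $\Delta$ is a central division algebra of degree $d$. Then
$$q(z,t)=\operatorname{Nrd}_\Delta(z)-ft^d$$
is a form of degree $d$ in $d^2+1$ variables over $K$. Choose an ample divisor $H$ such that the coefficients of $q$ lie in $H^0(\mathcal O(H))\subset K$. Then $q$ defines a homogeneous polynomial map of $k$-vector spaces
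$$H^0(\mathcal O(mH))^{\oplus (d^2+1)}\longrightarrow H^0(\mathcal O((dm+1)H)).$$
The two dimensions grow like $(d^2+1)m^2H^2/2$ and $d^2m^2H^2/2$. For large $m$ there are more unknowns than equations, so there is a zero $(z,t)\ne(0,0)$. Since $\Delta$ is a division algebra, $t\neq0$. The matrix $\operatorname{diag}(z/t,1,\dots,1)$ has reduced norm $f$. ∎

For a torsion sheaf $F$, let
$$Z(F)=\sum_\xi \operatorname{length}_{\mathcal O_\xi}(F_\xi)\,\overline{\{\xi\}},$$
where $\xi$ runs over the points of codimension one. This effective divisor is additive in exact sequences.

**Lemma 2.** *If $F$ and $G$ are torsion $A$-modules with $Z(F)=Z(G)$, then $\chi(F)\equiv\chi(G)\pmod r$.*

*Proof.* We use induction on the sum of the coefficients of $Z(F)$.

If $Z(F)=0$, both modules have finite support. Their composition factors are simple $M_r(k)$-modules, each of dimension $r$. So $r$ divides both Euler characteristics.

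Otherwise let $\xi$ be the generic point of a component of $Z(F)$. The ring $A_\xi$ has only one simple module, because $A\otimes\kappa(\xi)$ is a simple algebra. That module is a quotient of $F_\xi$ and a submodule of $G_\xi$, so $\mathcal Hom_A(F,G)_\xi\ne0$.

Choose a multiple $m$ of $r$ such that $\mathcal Hom_A(F,G)(m)$ is globally generated. There is then an $A$-linear map $\varphi\colon F\to G(m)$ that is nonzero at $\xi$. Its kernel and cokernel have the same divisor $Z(F)-Z(\operatorname{im}\varphi)$, which is smaller than $Z(F)$. By induction,
$$\chi(F)-\chi(G(m))=\chi(\ker\varphi)-\chi(\operatorname{coker}\varphi)\equiv0\pmod r.$$
The Hilbert polynomial of $G$ is linear and integer valued. Hence $\chi(G(m))-\chi(G)$ is a multiple of $m$, and so of $r$. ∎

*Proof of the Theorem.*

**Step 1. Unwinding the hypothesis.** A *trivialization* of $A$ over $U\to X$ is a rank $r$ vector bundle $E$ on $U$ with isomorphisms $\mathcal End(E)\cong A_U$ and $\det E\cong\mathcal O_U$. Trivializations exist locally, any two are locally isomorphic in the flat topology, and their automorphisms are the scalars in $\mu_r$. They form the gerbe of liftings of $A$ to $\mathrm{SL}_r$, whose class is by definition $w(A)$ [G, Ch. IV].

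The equality $w(A)=w(A')$ thus means that there is an equivalence $E\mapsto E'$, from trivializations of $A$ to those of $A'$, which is the identity on $\mu_r$. An element of $\mu_r$ acts by the same scalar on $E$ and $E'$, so it acts trivially on $\mathcal Hom(E,E')$. These local bundles therefore glue to a vector bundle
$$P=\mathcal Hom(E,E')$$
of rank $r^2$ on $X$. It is a right $A$-module with $\mathcal End_A(P)=A'$. Linear algebra gives the following facts.

- **(a)** The determinants of $A$, $A'$ and $P$ are trivialized by those of $E$ and $E'$.
- **(b)** We have $P\otimes P^\vee\cong A\otimes A'$, by permuting the factors $E,E^\vee,E',E'^\vee$.
- **(c)** The function $N(x)=\det(x\colon E\to E')$ on $P$ satisfies $N(xa)=N(x)\operatorname{Nrd}(a)$. The map $A\to P$, $a\mapsto xa$, has determinant $N(x)^r$.

**Step 2. Passing to Euler characteristics.** By (a), the three bundles have $c_1=0$. Taking Chern characters in (b) gives $2c_2(P)=c_2(A)+c_2(A')$. For each of the three bundles, Riemann–Roch reads $\chi=r^2\chi(\mathcal O_X)-c_2$. Hence
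$$c_2(A')-c_2(A)=2\bigl(\chi(A)-\chi(P)\bigr).\tag{1}$$

**Step 3. Comparing two cokernels.** The modules $P_K$ and $A_K$ over the simple algebra $A_K$ have the same dimension, so they are isomorphic. Let $y$ be a generator of $P_K$. Then $N(y)\neq0$ by (c). By Lemma 1 there is $a\in A_K$ with $\operatorname{Nrd}(a)=N(y)^{-1}$. The rational section $x=ya$ has $N(x)=1$.

Choose an effective divisor $D$ with $x\in H^0(P(D))$, and consider the two $A$-linear maps
$$A\xrightarrow{\ x\ }P(D),\qquad P\hookrightarrow P(D).$$
Both have determinant $1$, viewed as a section of $\det(P(D))=\mathcal O(r^2D)$. In particular both are injective.

Over a discrete valuation ring, the length of the cokernel of a square matrix is the valuation of its determinant. So both cokernels have divisor $r^2D$, and Lemma 2 gives
$$\chi(P(D))-\chi(A)\equiv\chi(P(D))-\chi(P)\pmod r.$$
Thus $r$ divides $\chi(A)-\chi(P)$, and the Theorem follows from (1). ∎

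The modulus $2r$ is best possible for every $r\geq2$. On $\mathbb P^2$, the algebra $\mathcal End(\mathcal O(1)\oplus\mathcal O(-1)\oplus\mathcal O^{r-2})$ has the same gerbe as $M_r(\mathcal O)$, and its second Chern class is $-2r$.

## 3. Proof of the Corollary

Part 1 is immediate. If $A'$ has gerbe $w$ and $c_2(A')<c_2(A)$, the Theorem gives $c_2(A')\le c_2(A)-2r<b$, a contradiction.

For part 2, Ingalls and Khalid quote a properness theorem from [AdJ]. As quoted, it requires $c_2$ to be minimal in the whole Brauer class. We have minimality only for a fixed gerbe, so we give the deduction from the published construction of moduli of $A$-modules by Hoffmann and Stuhler [HS]. Nothing below is needed for the Theorem.

Let $X$ be a K3 surface, so that $\operatorname{Pic}X$ is discrete and torsion free and $H^1(\mathcal O_X)=0$. For $S$ of finite type over $k$, let $\mathcal M(S)$ be the groupoid of degree $r$ Azumaya algebras on $X\times S$ whose fibres over closed points have gerbe $w$ and second Chern class $c_2(A)$.

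**From modules to algebras.** Let $Q$ be an $A$-module that is a vector bundle of rank $r^2$ with trivial determinant. For a trivialization $E$ of $A$, put $E'=Q\otimes_AE$. This is a vector bundle of rank $r$, with $Q=\mathcal Hom(E,E')$ and $\mathcal End_A(Q)=\mathcal End(E')$.

The line bundles $\det E'$ glue to a line bundle on $X$ whose $r$-th power is $\det Q$. It is therefore trivial. Hence $\mathcal End_A(Q)$ is an Azumaya algebra with gerbe $w$, and (1) applies with $P=Q$. By the minimality of $c_2(A)$,
$$\chi(Q)\le\chi(A).\tag{2}$$

**The algebra $A_K$ is a division algebra.** Suppose that $A_K$ has a nonzero proper right ideal $I$. The $A$-modules $Q_1=A\cap I$ and $Q_2=(A/Q_1)^{\vee\vee}$ are reflexive, so they are vector bundles. Let $n_1,n_2>0$ be their ranks. The module
$$Q_1(n_2m)\oplus Q_2(-n_1m)$$
has rank $r^2$ and trivial determinant. By Riemann–Roch, its Euler characteristic tends to $+\infty$ with $m$. This contradicts (2).

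**The moduli scheme of modules.** We use the following result [HS, Lemma 1.2, Proposition 2.2, Theorem 2.4], applied to $A^{\mathrm{op}}$.

> If $A_K$ is a division algebra, then the torsion-free $A$-modules $Q$ of $\mathcal O_X$-rank $r^2$ with fixed Chern classes have a projective coarse moduli scheme $M$. It is the base of a principal $\mathrm{PGL}_n$-bundle whose total space is the fine moduli scheme of such modules with a basis of $H^0(Q(m))$, for a fixed large $m$.

The second sentence shows that $M$ represents the étale sheafification of the functor of isomorphism classes of flat families.

Take $c_1=0$ and $c_2=c_2(A)$. Every $Q\in M(k)$ then has $\chi(Q)=\chi(A)$. Applying (2) to $Q^{\vee\vee}$ gives
$$\operatorname{length}(Q^{\vee\vee}/Q)=\chi(Q^{\vee\vee})-\chi(A)\le0.$$
So every such $Q$ is a vector bundle, and so is every flat family of them. By (1), $Q\mapsto\mathcal End_A(Q)$ sends families over $S$ to objects of $\mathcal M(S)$.

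**Identifying $\mathcal M$ with $M$.** We check three statements.

(i) *Every $B\in\mathcal M(S)$ has the form $\mathcal End_A(Q)$, étale locally on $S$.* The class $w(B)-w(A_S)$ vanishes on closed fibres. By proper base change it vanishes étale locally on $S$. Step 1 of §2 is valid over any base, so it provides $Q$. By (a) and (1), the fibres of $Q$ have the required Chern classes.

(ii) *Every isomorphism $\mathcal End_A(Q)\cong\mathcal End_A(Q')$ is induced, locally on $S$, by an isomorphism $Q\cong Q'$.* By Morita theory it is induced by an isomorphism $Q\otimes L\cong Q'$, for some line bundle $L$ on $X\times S$. Taking determinants shows that $L$ is torsion, hence trivial, on each closed fibre. Since $H^1(\mathcal O_X)=0$, it is trivial locally on $S$.

(iii) *Every automorphism of a family $Q$ is a scalar from $S$.* For a closed point $s$, the ring $\operatorname{End}_A(Q_s)$ is a finite-dimensional $k$-subalgebra of a division algebra, so it equals $k$. By cohomology and base change, the direct image of $\mathcal End_A(Q)$ on $S$ is $\mathcal O_S$.

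Together, these statements show that objects of $\mathcal M$ have no nontrivial automorphisms, so $\mathcal M$ is an étale sheaf of sets. By (i) and (ii), the map $Q\mapsto\mathcal End_A(Q)$ is locally surjective and locally injective on isomorphism classes. Therefore $\mathcal M\cong M$, which is projective. ∎

**An explicit bound.** On a K3 surface, if $A_K$ is a division algebra, one may take $b=2r^2-2$. Indeed, any $A'$ with the same degree and gerbe has $A'_K\cong A_K$, so $h^0(A')=1$. The reduced trace gives $A'\cong A'^\vee$, so $h^2(A')=1$ by Serre duality. Hence $2r^2-c_2(A')=\chi(A')\le2$.

The Corollary therefore applies whenever $A_K$ is a division algebra and $c_2(A)<2r^2+2r-2$. This includes the case $r=2$, $c_2=8$ used in [IK, §4].

## References

[AdJ] M. Artin and A. J. de Jong, *Stable orders over surfaces*, unpublished manuscript. Numbering as quoted in [IK].

[BL] D. Bragg and M. Lieblich, *Twistor spaces for supersingular K3 surfaces*, arXiv:1804.07282.

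[G] J. Giraud, *Cohomologie non abélienne*, Grundlehren 179, Springer, 1971.

[HS] N. Hoffmann and U. Stuhler, *Moduli schemes of generically simple Azumaya modules*, Doc. Math. 10 (2005), 369–389; arXiv:math/0411094.

[IK] C. Ingalls and M. Khalid, *An explicit derived equivalence of Azumaya algebras on K3 surfaces via Koszul duality*, arXiv:1104.4333.

[JK] Y. Jiang and M. Kool, *Twisted sheaves and $\mathrm{SU}(r)/\mathbb Z_r$ Vafa–Witten theory*, arXiv:2006.10368.

[L] S. Lang, *On quasi algebraic closure*, Ann. of Math. 55 (1952), 373–390.

[LMS] M. Lieblich, D. Maulik and A. Snowden, *Finiteness of K3 surfaces and the Tate conjecture*, arXiv:1107.1221.

[W] L. M. Woodward, *The classification of principal $\mathrm{PU}_n$-bundles over a 4-complex*, J. London Math. Soc. (2) 25 (1982), 513–524.

[Y] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, in *Moduli Spaces and Arithmetic Geometry*, Adv. Stud. Pure Math. 45 (2006), 1–30.
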